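\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Sig}{\Sigma}
\newcommand{\SIG}{\widetilde{\Sigma}}
\newcommand{\x}{\times}
\newcommand{\bd}{\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sw}{\mathcal{SW}}
\newcommand{\wh}{\widehat}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Exotic cyclic group actions without twist-spinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fintushel, Stern and Sunukjian on exotic cyclic group actions on simply connected $4$-manifolds. The proof does not need their hypothesis that a loop on the branch surface bounds a disk in its complement.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a short construction of infinite families of \emph{exotic} actions of cyclic groups. These are smooth actions on one $4$-manifold, any two of which are conjugate by a homeomorphism but not by a diffeomorphism. Fintushel, Stern and Sunukjian \cite{FSS} found such families on many branched covers, among them the $K3$ surface and the other smooth hypersurfaces of degree at least $3$ in $\mathbf{CP}^3$. We prove the following form of their theorem. Here $d>1$, and $Y$ and $\Sig$ are smooth, closed, connected and oriented.

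\begin{thm}\label{main}
Let $\Sig$ be a surface of genus $g\ge1$ with $\Sig\cdot\Sig\ge0$, embedded in a simply connected $4$-manifold $Y$ with $b^+\ge1$. Assume that $\pi_1(Y\sm\Sig)=\Z_d$ and that the relative Seiberg-Witten invariant of $(Y,\Sig)$ is nonzero. Then the $d$-fold cyclic cover $X$ of $Y$ branched over $\Sig$ carries infinitely many smooth $\Z_d$-actions which are equivariantly homeomorphic to the covering action, and no two of which are equivariantly diffeomorphic.
\end{thm}

This is \cite[Theorem 1]{FSS} with one assumption deleted: we do not ask that a nonseparating loop on $\Sig$ bound an embedded disk with interior in $Y\sm\Sig$. The relative invariant is recalled in \S\ref{SW}.

The proof in \cite{FSS} changes $\Sig$ by Kim's twist-rim surgery \cite{K}. The new branched cover is identified by means of Montesinos twins and Pao's work on circle actions on $S^4$ \cite{Pa}. Topological equivalence is quoted from Kim and Ruberman \cite{KR1}, whose proof uses Plotnick's fibered $2$-knots \cite{Pl}, a computation of normal invariants, and the vanishing of Wall groups. The actions are distinguished by extending the knot surgery formula to invariants with values in Floer homology.

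We need none of these steps. We too perform knot surgery on a rim torus, but we match the circle factor of $(\text{knot exterior})\x S^1$ with the \emph{meridian of the surface}. The group then rotates that circle, and no covering space of the knot exterior ever appears. The surgery takes place in a coordinate chart of $X$, where it is the product of a circle with an operation that replaces a $3$-ball by a $3$-ball. For a slice knot, the same product structure gives an $s$-cobordism.

Apart from standard topology we use three general results, each stated where it is needed: the topological $s$-cobordism theorem, the knot surgery formula for closed manifolds, and the gluing theorem of Kronheimer and Mrowka. The last serves only to turn the hypothesis on $(Y,\Sig)$ into a statement about a closed manifold.

Several of the ideas come from earlier work. The overall plan, including the use of an unknotted rim torus in the cover, is that of \cite{FSS}. Rim surgery, the $3$-ball argument in Proposition~\ref{diffeo}, and the device of closing up the exterior of $\Sig$ are due to Fintushel and Stern \cite{FS1}. Chen and Kwasik \cite{CK} make knot surgery equivariant by rotating the circle factor. Kim \cite{K} and Kim and Ruberman \cite{KR2} build cobordisms of surface exteriors from knot concordances. Sunukjian \cite{S} distinguishes knot surgeries by factoring their Seiberg-Witten invariants.

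\section{Equivariant knot surgery}\label{surgery}

For an oriented knot $K\subset S^3$, let $E_K$ be its exterior, with meridian $m_K$ and longitude $\ell_K$. \emph{Knot surgery} \cite{FS2} on a torus $T$ with trivial normal bundle replaces a tubular neighborhood of $T$ by $E_K\x S^1$, using any gluing which sends $\ell_K$ to a meridian of $T$.

Let $\SIG\subset X$ be the fixed surface of the covering action. Its complement is the universal cover of $Y\sm\Sig$, so $X$ is simply connected. Identify the preimage of an open tubular neighborhood of $\Sig$ with a Hermitian line bundle over $\SIG$, on which a generator $\sigma$ of $\Z_d$ acts as multiplication by $e^{2\pi i/d}$. By the \emph{tube of radius $\rho$} we mean the image in $Y$ of the open disk bundle of radius $\rho$. Choose any nonseparating simple closed curve $C\subset\SIG$.

\begin{prop}\label{chart}
There is a chart $\CC^2\subset X$, with coordinates $(z,w)$, in which $C=\{|z|=1,\ w=0\}$, and which near $C$ is a unitary trivialization of this line bundle with fiber coordinate $w$. In particular, $\sigma(z,w)=(z,e^{2\pi i/d}w)$ near $C$.
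\end{prop}

\begin{proof}
Identify a neighborhood of $C$ in $\SIG$ with a neighborhood of the unit circle in $\CC$, and let $\phi(z,w)$ be a unitary trivialization over it. Homotopic embedded circles in a $4$-manifold are ambient isotopic, and $\pi_1(X)=1$. So there is a chart $\psi:\CC^2\to X$ with $\psi(z,0)=\phi(z,0)$ for $|z|=1$.

Both $\phi$ and $\psi$ frame the normal bundle of $C$ in $X$. After replacing $\psi(z,w)$ by $\psi(z,\bar w)$ if necessary, the framings differ by an element of $\pi_1(SO(3))=\Z_2$. Replacing $\phi(z,w)$ by the unitary trivialization $\phi(z,wz/|z|)$ changes this element, so we may assume that it is zero. By uniqueness of tubular neighborhoods, an ambient isotopy now makes $\psi$ agree with $\phi$ near $C$.
\end{proof}

Writing $w=re^{i\theta}$ identifies $\{w\ne0\}$ with $H\x S^1$, where $H=\CC\x(0,\infty)$ is upper half-space. For small $\epsilon>0$ put
\[ A=\{1-\epsilon\le|z|\le1+\epsilon\},\qquad N=A\x[\epsilon,2\epsilon]\subset H. \]
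Then $\sigma$ acts on $N\x S^1$ by rotating the circle. We suppress the smoothing of corners throughout.

The solid torus $N$ is unknotted in $H$. Identify it with the exterior $E_O$ of the unknot, so that $m_O$ is the horizontal circle $\{|z|=1\}\x\{2\epsilon\}$ and $\ell_O$ bounds a disk in $N$. Identify $\bd E_K$ with $\bd N$ by matching $m_K$ with $m_O$ and $\ell_K$ with $\ell_O$, and define
\[ X_K=\bigl(X\sm(\Int N\x S^1)\bigr)\cup(E_K\x S^1). \]
Rotation of the circle factor extends the action smoothly over $X_K$, and the action remains free away from $\SIG$.

Set $S=S^1/\Z_d$. The orbit space $Y_K=X_K/\Z_d$ is obtained from $Y$ by replacing $N\x S$ with $E_K\x S$. This is knot surgery on the \emph{rim torus}
\[ R=(\text{core of }N)\x S\subset Y\sm\Sig, \]
and the circle $S$ is a meridian of $\Sig$.

\begin{prop}\label{diffeo}
For every knot $K$, the manifold $X_K$ is diffeomorphic to $X$.
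\end{prop}

\begin{proof}
Choose a smooth convex $3$-ball $B\subset H$ with $N\subset\Int B$, and put $B_K=(B\sm\Int N)\cup E_K$. Then $X_K$ is obtained from $X$ by replacing $B\x S^1$ with $B_K\x S^1$.

Cap off $B$ with a second ball $B'$. The exterior of $N$ in $B\cup B'=S^3$ is a solid torus with meridian $m_O=m_K$. Hence $B_K\cup B'$ is the meridional filling of $E_K$, which is $S^3$, and so $B_K$ is a $3$-ball. Every diffeomorphism of $S^2$ extends over the ball, so there is a diffeomorphism $B_K\to B$ which is the identity near the boundary. Take its product with $S^1$ and extend by the identity.
\end{proof}

There is no reason for this diffeomorphism to be equivariant: $\sigma$ is known to be linear only near $C$, and not on all of $B\x S^1$.

\section{Slice knots and topological equivalence}

We use the $s$-cobordism theorem \cite[Theorem 7.1A]{FQ} in the following form. Let $Z$ be a compact $5$-dimensional cobordism between $4$-manifolds with boundary, with a given product structure along the side. If $\pi_1(Z)$ is finite and the inclusions of both ends are simple homotopy equivalences, then this structure extends to a topological product structure on $Z$.

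\begin{prop}\label{homeo}
If $K$ is smoothly slice, then $X_K$ is equivariantly homeomorphic to $X$.
\end{prop}

\begin{proof}
Let $U\subset Y$ be the complement of the tube of radius $2\epsilon$. Identify $A$ with the top face of $N$, so that $U$ meets $N\x S$ exactly in $A\x S\subset\bd U$. The group $\pi_1(U)=\Z_d$ is generated by $S$. The core of $A$ is trivial in this group, because it lifts to a loop in $X\sm\SIG$.

Suppose that $(P,A)$ is a finite connected CW pair such that
\begin{equation}\label{P}
H_*(P,A;\Z)=0\quad\text{and the core of $A$ normally generates }\pi_1(P).
\end{equation}
We claim that the inclusion of $U$ in $U_P=U\cup_{A\x S}(P\x S)$ is a simple homotopy equivalence.

By van Kampen's theorem, $\pi_1(U_P)$ is obtained from $\pi_1(U)*(\pi_1(P)\x\Z)$ by killing the core of $A$ in $\pi_1(P)$ and identifying the generator of $\Z$ with $S\in\pi_1(U)$. The first relation kills all of $\pi_1(P)$. So $\pi_1(U)\to\pi_1(U_P)$ is an isomorphism, and $P$ lifts to the universal cover.

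Give $S$ one vertex and one edge, and consider the cellular chain complex of $(U_P,U)$ over $\Z[\Z_d]$. The cells lying over the vertex span a based subcomplex $D=C_*(P,A)\otimes_\Z\Z[\Z_d]$. The quotient, spanned by the cells lying over the edge, is $D$ with its degrees raised by one. By \eqref{P}, $D$ is acyclic. Hence the whole complex is acyclic, and by additivity \cite[Theorem 3.1]{Mi} its Whitehead torsion is $\tau(D)-\tau(D)=0$. This proves the claim.

Now let $F\subset S^3\x I$ be the exterior of a smooth concordance from $O$ to $K$. It is a cobordism from $N$ to $E_K$ with side $\bd N\x I$. The side carries meridian to meridian. It also carries longitude to longitude, since these are the parallels of the knots which are nullhomologous in $F$. We may therefore assume that it induces the identification $\bd E_K=\bd N$ of \S\ref{surgery}. Then
\[ Z=(U\x I)\cup_{A\x I\x S}(F\x S) \]
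is a cobordism from $U_N$ to $U_{E_K}$ which is a product along the side.

Each of $N$, $E_K$ and $F$ has the homology of a meridian, by Alexander duality, and has fundamental group normally generated by that meridian. So $(N,A)$, $(E_K,A)$ and $(F,A\x I)$ satisfy \eqref{P}. By the claim, applied in the last case with $U\x I$ and $A\x I$ in place of $U$ and $A$, the inclusions
\[ U\subset U_N,\qquad U\subset U_{E_K},\qquad U\x I\subset Z \]
are simple homotopy equivalences. Hence so are the inclusions of both ends of $Z$, and $\pi_1(Z)=\Z_d$. The $s$-cobordism theorem gives a homeomorphism $U_N\to U_{E_K}$ which is the identity on the boundary. It extends by the identity to a homeomorphism $h:Y\to Y_K$ which is the identity near $\Sig$.

In particular $\pi_1(Y_K\sm\Sig)=\Z_d$, so the connected $d$-fold cover $X_K\sm\SIG$ is universal, and $h$ lifts to a homeomorphism $\tilde h:X\sm\SIG\to X_K\sm\SIG$. Choose the lift which is the identity on a deleted tubular neighborhood of $\SIG$. The lifts $\tilde h\sigma$ and $\sigma\tilde h$ agree there, and hence everywhere. Extend $\tilde h$ by the identity on $\SIG$.
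\end{proof}

\section{Closures and Seiberg-Witten invariants}\label{SW}

For a closed oriented $4$-manifold $M$ with $b^+>1$, let $G_M=H^2(M;\Z)/\text{torsion}$, written multiplicatively, and put
\[ \sw_M=\sum_{\mathfrak s}SW_M(\mathfrak s)\,[c_1(\mathfrak s)]\in\Z[G_M]. \]
This is a Laurent polynomial, defined up to sign. Suppose that $M_K$ is obtained by knot surgery on a torus $T$ with $[T]\ne0$ in $H_2(M;\R)$. The knot surgery formula says that, under the natural identification of $G_{M_K}$ with $G_M$,
\begin{equation}\label{KS}
\sw_{M_K}=\pm\,\sw_M\cdot\Delta_K(t^2),
\end{equation}
where $t\ne1$ is Poincar\'e dual to $T$ and $\Delta_K$ is the symmetrized Alexander polynomial. The formula is due to Fintushel and Stern \cite{FS2}. In this generality it follows from \cite{MT,T}; see \cite[\S\S3--4]{N}.

Let $W\subset Y$ and $W_K\subset Y_K$ be the complements of the tube of radius $\epsilon/2$. Thus $W_K$ is the result of knot surgery on $R\subset\Int W$. Blow up $\Sig\cdot\Sig$ points of $\Sig$, working inside this tube. Let $\wh W\supset W$ be the complement of a thin tubular neighborhood of the proper transform $\wh\Sig$, so that $\bd\wh W=\Sig\x S^1$. The group $H_1(\wh W)$ is generated by a meridian, which already has finite order in $W$. So $b_1(\wh W)=0$.

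We recall the relative invariant as it is used in \cite[\S4]{FSS}. For $g=1$ that paper refers to \cite{FS1}, where the invariant is $\sw$ of the simply connected manifold obtained by gluing $\wh W$ to the exterior of a regular fiber in the elliptic surface $E(1)$. (Compare \cite[\S2.6]{KM2}.)

For $g\ge2$ one uses the spin$^c$ structures with $\langle c_1,\Sig\rangle=2g-2$. This part of the monopole Floer homology of $\Sig\x S^1$, with real local coefficients, is one-dimensional \cite[\S2.4]{KM2}. The invariant of $\wh W$ therefore assigns to each real relative $2$-cycle $\nu$ a number, given by a finite sum
\[ SW_{(Y|\Sig)}(\nu)=\sum_k a_k\exp\int_\nu\omega_k. \]
The integers $a_k$ count solutions, and the Chern forms $\omega_k$ are closed real $2$-forms with a common restriction to the boundary. So the vanishing of this sum depends only on the class of $\nu$ in $H_2(\wh W,\bd\wh W;\R)$. The hypothesis of Theorem~\ref{main} is that the sum is not identically zero. By analyticity, it is then nonzero on an open dense set of classes.

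Call a closed oriented $4$-manifold a \emph{closure} of $W$ if it has the form $W\cup_\bd V$ with $V$ connected and $b_1(V)=0$. We allow every gluing map and both orientations.

\begin{prop}\label{closure}
Every closure $M$ of $W$ has $b^+(M)>1$ and $[R]\ne0$ in $H_2(M;\R)$. Some closure has $\sw_M\ne0$.
\end{prop}

\begin{proof}
Since $b_1(W)=b_1(V)=0$, a real $1$-cycle $\gamma$ in $\bd W$ bounds on both sides. This gives a $2$-cycle in $M$ whose intersection with any $a\in H_2(\bd W;\R)$ is $\pm\gamma\cdot a$. By Poincar\'e duality in $\bd W$, the map $H_2(\bd W;\R)\to H_2(M;\R)$ is therefore injective. Its image is isotropic and has dimension $b_1(\bd W)\ge2g$, so $b^+(M)\ge2$. The torus $R$ is parallel to the part of the circle bundle $\bd W$ lying over $C$. Since $C$ is nonseparating, some loop in $\bd W$ meets that torus transversely in one point. Hence $[R]\ne0$.

For the second assertion, note first that $\wh W\cup_\bd V_0$ is a closure of $W$ whenever $V_0$ is connected and $b_1(V_0)=0$. Indeed, if $V$ is the complement of $\Int W$ in this manifold and $Q$ is the blown-up tube, then excision gives $H_1(V,V_0)\cong H_1(Q,\wh\Sig)=0$. This settles the case $g=1$, because the exterior of a fiber in $E(1)$ is simply connected.

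For $g\ge2$, let $M$ be the closure formed from two copies of $\wh W$, each with its given orientation, glued by $(x,\theta)\mapsto(x,-\theta)$ on $\Sig\x S^1$. Cut a real $2$-cycle $\nu$ in $M$ into relative cycles $\nu_1,\nu_2$ in the two halves. The Floer group being one-dimensional, the gluing theorem (\cite[\S3.9]{KM1}; see also \cite[\S\S2.3--2.5]{KM2}) reads
\[ \sum_{\langle c_1(\mathfrak s),\Sig\rangle=2g-2}SW_M(\mathfrak s)\,e^{\langle c_1(\mathfrak s),\nu\rangle}
=\pm\,SW_{(Y|\Sig)}(\nu_1)\,SW_{(Y|\Sig)}(\nu_2). \]
Each of the two maps $H_2(M;\R)\to H_2(\wh W,\bd\wh W;\R)$ is onto, since the other half has $b_1=0$. For a generic class $[\nu]$, both factors on the right are therefore nonzero. The left side would vanish if $\sw_M$ did.
\end{proof}

We can now assemble the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K_j$, $j\ge1$, be the connected sum of $j$ square knots. It is slice, and $\Delta_{K_j}(t)=(t-1+t^{-1})^{2j}$. By Propositions~\ref{diffeo} and~\ref{homeo}, the action on $X_{K_j}$ gives a smooth action $\alpha_j$ on $X$ which is equivariantly homeomorphic to the covering action. It suffices to show that, for each fixed $i$, only finitely many $\alpha_j$ are equivariantly diffeomorphic to $\alpha_i$.

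Choose a closure $W\cup V$ with nonzero invariant, and put $L=W_{K_i}\cup V$. The ring $\Z[G_L]$ is a unique factorization domain whose units are the monomials with coefficient $\pm1$. By Proposition~\ref{closure} and \eqref{KS}, $\sw_L\ne0$. Let $p$ be the number of its prime factors, counted with multiplicity.

Suppose that $\alpha_j$ is equivariantly diffeomorphic to $\alpha_i$. The diffeomorphism preserves the fixed surface, so by uniqueness of invariant tubular neighborhoods it yields a diffeomorphism $W_{K_j}\cong W_{K_i}$. Hence $L\cong W_{K_j}\cup_fV$ for some gluing map $f$. In other words, $L$ is obtained by knot surgery on $R$, using $K_j$, from the closure $W\cup_fV$ oriented by $V$. Applying Proposition~\ref{closure} and \eqref{KS} to this closure, we find $u\ne1$ in $G_L$ such that
\[ (u^2-1+u^{-2})^{2j}\quad\text{divides}\quad\sw_L. \]
Since $u^2-1+u^{-2}$ is not a unit, $2j\le p$.
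\end{proof}

\section{Final comments}

The theorem extends to the $d'$-fold branched cover $X'=X/\Z_{d/d'}$ for every divisor $d'>1$ of $d$, a variant also noted in \cite{FSS}. Changing the trivialization by $w\mapsto wz/|z|$ does not change our surgery. Indeed, $\arg z$ extends from $\bd N$ to a map $q:E_K\to S^1$, and the change is absorbed by the diffeomorphism $(x,\theta)\mapsto(x,\theta+q(x))$ of $E_K\x S^1$. Since $X'$ is simply connected, the proofs of Propositions~\ref{chart} and~\ref{diffeo} therefore give $X_K/\Z_{d/d'}\cong X'$. The equivariant homeomorphisms descend, and the exteriors $W_K$ which distinguish the actions are the same as before. The same argument with $d'=1$ shows that every orbit space $Y_K$ is diffeomorphic to $Y$.

Part of the economy of the proof comes from asking only for what Theorem~\ref{main} requires. We treat slice knots rather than all knots, and we pass to a subsequence of the $K_j$ rather than decide when two given knots yield the same action. The first restriction can be lifted at the cost of using surgery theory. The van Kampen argument above gives $\pi_1(Y_K\sm\Sig)=\Z_d$ for every $K$, and so \cite[Theorem 1.2]{KR1} extends Proposition~\ref{homeo} to all knots.

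\begin{thebibliography}{KM2}

\bibitem[CK]{CK} W. Chen and S. Kwasik, \emph{Symmetric symplectic homotopy $K3$ surfaces}, J. Topol. \textbf{4} (2011), 406--430; arXiv:0709.2448.

\bibitem[FS1]{FS1} R. Fintushel and R. Stern, \emph{Surfaces in $4$-manifolds}, Math. Res. Lett. \textbf{4} (1997), 907--914. Addendum, arXiv:math/0511707.

\bibitem[FS2]{FS2} R. Fintushel and R. Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem[FSS]{FSS} R. Fintushel, R. Stern and N. Sunukjian, \emph{Exotic group actions on simply connected smooth $4$-manifolds}, J. Topol. \textbf{2} (2009), 769--778; arXiv:0902.0963.

\bibitem[FQ]{FQ} M. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[K]{K} H. J. Kim, \emph{Modifying surfaces in $4$-manifolds by twist spinning}, Geom. Topol. \textbf{10} (2006), 27--56.

\bibitem[KR1]{KR1} H. J. Kim and D. Ruberman, \emph{Topological triviality of smoothly knotted surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5869--5881.

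\bibitem[KR2]{KR2} H. J. Kim and D. Ruberman, \emph{Smooth surfaces with non-simply-connected complements}, Algebr. Geom. Topol. \textbf{8} (2008), 2263--2287.

\bibitem[KM1]{KM1} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[KM2]{KM2} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010), 301--364.

\bibitem[MT]{MT} G. Meng and C. H. Taubes, \emph{$\underline{SW}=$ Milnor torsion}, Math. Res. Lett. \textbf{3} (1996), 661--674.

\bibitem[Mi]{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem[N]{N} Y. Ni, \emph{Fintushel--Stern knot surgery in torus bundles}, J. Topol. \textbf{10} (2017), 164--177; arXiv:1510.07715.

\bibitem[Pa]{Pa} P. S. Pao, \emph{Nonlinear circle actions on the $4$-sphere and twisting spun knots}, Topology \textbf{17} (1978), 291--296.

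\bibitem[Pl]{Pl} S. Plotnick, \emph{Fibered knots in $S^4$: twisting, spinning, rolling, surgery, and branching}, Contemp. Math. \textbf{35} (1984), 437--459.

\bibitem[S]{S} N. Sunukjian, \emph{A note on knot surgery}, J. Knot Theory Ramifications \textbf{24} (2015); arXiv:1310.1842.

\bibitem[T]{T} C. H. Taubes, \emph{The Seiberg--Witten invariants and $4$-manifolds with essential tori}, Geom. Topol. \textbf{5} (2001), 441--519.

\end{thebibliography}

\end{document}
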